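# Semi-discrete isothermic surfaces with cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Darboux, Christoffel and Calapso transformations of polarized curves are known to extend to semi-discrete isothermic surfaces without discrete cycles. We determine exactly when this hypothesis can be dropped. All three transformations extend to every surface through a given curve, unless the curve is of finite type or has two polynomial conserved quantities that span a Minkowski plane. Each such exceptional curve lies on a surface for which all three fail. The proof rests on a converse of Bianchi's permutability theorem. An optimal bound is given for the number of Calapso transforms that survive on an obstructed cycle.

**MSC 2020.** *53A31*, *53A70*, 37K25, 37K35

**Keywords.** isothermic surface; polarized curve; Darboux transformation; Calapso transformation; Christoffel transformation; Bianchi permutability; holonomy; polynomial Killing field.

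## 1. Introduction

A permutability theorem asserts that a certain sequence of transformations returns to its starting point. When a discrete geometry is built from transformations, such closed sequences become its cycles. It then matters whether permutability accounts for all of them.

For semi-discrete isothermic surfaces, cf [14], this question is implicit in the work of Burstall, Hertrich-Jeromin, Müller and Rossman [4]. They describe such a surface as a family of polarized curves, indexed by the vertices of a graph, in which adjacent curves form Darboux pairs. By [4, Thm & Def 3.7], the Darboux, Christoffel and Calapso transformations of curves extend to these surfaces *if the graph has no cycles*. This excludes every surface that closes in its discrete direction.

Later work on closing conditions concerns Darboux transforms of a closed curve, that is, monodromy along the curve, see [8] and [9]. Leschke, Pedit and Rossman [12] construct semi-discrete isothermic tori whose discrete cycles run in Bianchi cubes. The closest result on general cycles that we know of belongs to the scalar theory: by Veselov and Shabat [17], a periodic chain of Darboux transformations of Schrödinger operators, of odd length and without spectral shift, consists of finite-gap operators.

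The purpose of this text is to replace the hypothesis of [4] by a necessary and sufficient condition, in every dimension $n\ge2$. The condition turns out to concern a single curve of the surface.

The first part of the text deals with curves. We show that a chain of Darboux transforms is determined, up to Bianchi quadrilaterals, by the rational gauge transformation it induces, and we identify the gauge transformations that occur (Thm 2.4). We then find all curves that lie on a closed chain which is not generated by Bianchi quadrilaterals (Thm 3.4). These *exceptional* curves are the curves of finite type and the curves with two polynomial conserved quantities that span a Minkowski plane for some real spectral parameter. On any given curve, the exceptional polarizations form a meagre set.

Several techniques in this part are borrowed. The passage from a periodic chain to a Lax equation is that of [17]. Removing the poles of a rational loop by simple factors goes back to Uhlenbeck [16], see also [15] and [11], and [2] for the isothermic case. Our use of an auxiliary factor to restore general position has an analogue in the factorization of spinor polynomials [13]. Expansions at infinite spectral parameter are standard in soliton theory, cf [7] for isothermic surfaces.

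The second part deals with surfaces and contains the main result, Thm 4.2. If one curve of a connected semi-discrete isothermic surface is not exceptional, then the whole transformation theory holds, whatever the graph. Conversely, every exceptional curve lies on a surface for which each of the three transformations fails. Finally, we show that a cycle of $N$ curves has either all of its Calapso transforms or at most $(N-3)/2$ of them, and that this bound is optimal for every $N$ (Thm 4.3).

## 2. Chains of Darboux transforms

The points of the conformal sphere $S^n$, $n\ge2$, are the null lines of $V=\mathbb R^{n+1,1}$. We write $Z^*$ for the adjoint of $Z$ and put $(a\wedge b)v=(v,a)b-(v,b)a$.

A *curve* is a smooth immersion $x:I\to S^n$ of a fixed polarized open interval $(I,ds^2/m)$. After a change of parameter, and possibly of the sign of the spectral parameter, we may assume $m=1$. With a lift $\xi$ of $x$ that satisfies $(\xi',\xi')=1$, the isothermic connections of $x$ are
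$$\nabla^t_x=\tfrac{d}{ds}-2t\,\omega,\qquad \omega=\xi\wedge\xi'.$$
Note that $x=\operatorname{im}\omega^2$. The parallel transport $F^t_x(s)$ from a base point $s_0$ is entire in $t$.

Two maps $I\to S^n$ *avoid* each other if they differ at every $s$. For such maps $x,y$ let $\Gamma_x^y(r)$ act as $r$ on $y$, as $1/r$ on $x$, and as the identity on $(x\oplus y)^\perp$. We use two results of [4], the second of which is the version for curves of Bianchi's theorem [1].

**(A)** [4, Def & Cor 2.5, Lemma 2.6] The Darboux transforms of $x$ with parameter $\mu\in\mathbb R^\times$ are the $\nabla_x^\mu$-parallel null line bundles $y$ that avoid $x$. This relation is symmetric, the pair determines $\mu$, and $\Gamma_x^y(1-t/\mu)$ gauges $\nabla^t_x$ to $\nabla^t_y$.

**(B)** [4, Thm 2.8, (2.13)] Let $y_1,y_2$ be Darboux transforms of $x$, with parameters $\mu_1\ne\mu_2$, that avoid each other. Then $z=\Gamma_x^{y_1}(1-\mu_2/\mu_1)\,y_2$ is a $\mu_2$-transform of $y_1$ and a $\mu_1$-transform of $y_2$, and
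$$\Gamma_{y_1}^{z}(1-\tfrac t{\mu_2})\,\Gamma_x^{y_1}(1-\tfrac t{\mu_1})=\Gamma_{y_2}^{z}(1-\tfrac t{\mu_1})\,\Gamma_x^{y_2}(1-\tfrac t{\mu_2}).$$
The curves $x,y_1,z,y_2$ form a *Bianchi quadrilateral*.

We also need a general position argument. If $w:I\to S^n$ is smooth and $\nu\in\mathbb R^\times$, then $s\mapsto F_x^\nu(s)^{-1}w(s)$ has an image of measure zero, because $n\ge2$. Hence:

**(C)** For almost every $p\in S^n$, the line bundle $F^\nu_xp$ is a Darboux transform of $x$ and avoids any countably many prescribed smooth maps $I\to S^n$.

**Def 2.1.** *A chain is a sequence $\gamma=(x_0,\dots,x_N)$ of curves in which $x_j$ is a Darboux transform of $x_{j-1}$, with parameter $\mu_j$. Its gauge is*
$$g_\gamma(t)=\Gamma_{x_{N-1}}^{x_N}(1-\tfrac t{\mu_N})\cdots\Gamma_{x_0}^{x_1}(1-\tfrac t{\mu_1}).$$
*For a closed chain, $g_\gamma$ is called the holonomy. Two chains are homotopic if they are homotopic, with fixed ends, in the 2-complex whose vertices, edges and faces are the curves, the Darboux pairs and the Bianchi quadrilaterals.*

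Thus a closed chain is *contractible* if it can be removed by inserting or deleting backtracks $(x,y,x)$ and by moving across Bianchi quadrilaterals. By (B), homotopic chains have the same gauge.

**Def 2.2.** *A parallel map from $x$ to $y$ is a quotient $Z=P/\delta$ with $Z\circ\nabla^t_x=\nabla^t_y\circ Z$. Here $P$ is a polynomial in $t$ with smooth coefficients $I\to\operatorname{End}V$, and $0\ne\delta\in\mathbb R[t]$. We call $Z$ admissible if $Z^*Z=1$, if all its poles in $\mathbb C$ are real and non-zero, and if $Z=1$ at $t=0$. The group of admissible maps from $x$ to itself is denoted by $H(x)$.*

The gauge of a chain is admissible by (A). Every parallel map satisfies
$$Z(s,t)=F_y^t(s)\,Z(s_0,t)\,F^t_x(s)^{-1}.\tag{2.1}$$
So its poles and zeros in $t$, with their orders, do not depend on $s$. If $x=y$, neither does the conjugacy class of $Z(s,t)$.

To study $t\to\infty$ we put $t=k^2$. The vector $\zeta=\xi''+\frac12(\xi'',\xi'')\xi$ is null, with $(\zeta,\xi)=-1$ and $\zeta\perp\xi'$. Consider the orthonormal frame
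$$f_0=k\xi+\tfrac1{2k}\zeta,\qquad f_1=\xi',\qquad f_2=k\xi-\tfrac1{2k}\zeta,\qquad f_3,\dots,f_{n+1},\tag{2.2}$$
where $f_0$ is timelike and $f_3,\dots,f_{n+1}$ span $\langle\xi,\xi',\xi''\rangle^\perp$ and do not depend on $k$. We have
$$\nabla^t(k\xi)=kf_1,\qquad \nabla^t\xi'=2kf_0-\tfrac12(\xi'',\xi'')\xi,\qquad \nabla^t(\zeta/k)=2kf_1+\zeta'/k.$$
Moreover, $\zeta'$ and $f_3',\dots,f_{n+1}'$ are orthogonal to $\xi$. Hence, in this frame,
$$\nabla^t=\tfrac d{ds}+2k\Lambda+A(s)+\tfrac1k\tilde A(s),\qquad \Lambda=\begin{pmatrix}0&1\\1&0\end{pmatrix}\oplus0.\tag{2.3}$$
Since $\Lambda$ is a real symmetric matrix of norm one, Gronwall's inequality gives
$$\|F^t_x(s)\|\le C(s)\,|t|\,e^{2|s-s_0|\,|\operatorname{Re}\sqrt t|}\qquad(t\in\mathbb C,\ |t|\ge1).\tag{2.4}$$

In the frames (2.2) of $x$ and $y$, a parallel map $Z\neq0$ has a matrix $k^dZ_d(s)+k^{d-1}Z_{d-1}(s)+\cdots$ with real coefficients and $Z_d\not\equiv0$. We call $d=\deg Z$ its *weighted degree*.

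**Lemma 2.3.** *The leading coefficient of a parallel map $Z\ne0$ has the form*
$$Z_d=\begin{pmatrix}a&b\\b&a\end{pmatrix}\oplus C\qquad\text{with }ab=0.$$
*Consequently:*

(i) *$Z^*Z\neq0$ and $\deg Z^*Z=2\deg Z$; in particular, orthogonal parallel maps have weighted degree $0$;*

(ii) *if $x=y$ and $Z$ commutes with $Z^*$, then the minimal polynomial of $Z$ over $\mathbb R(t)$ is square free.*

Indeed, by (2.3), the coefficient of $k^{d+1}$ in the equation $Z\circ\nabla_x^t=\nabla_y^t\circ Z$ reads $[\Lambda,Z_d]=0$. This gives the block form. The substitution $k\mapsto-k$ leaves $Z$ unchanged, while it reverses $f_0$ and $f_2$ and fixes the other frame vectors. So $b=0$ for even $d$, and $a=0$ for odd $d$. Now $Z_d^*Z_d=(a^2-b^2)\oplus C^TC$ is non-zero wherever $Z_d$ is, which proves (i).

For (ii), let $W\in\mathbb R(t)[Z]$ be nilpotent. Then $W^*W$ is self-adjoint and nilpotent, so repeated use of (i) gives $W^*W=0$ and then $W=0$. □

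We can now describe all relations between Darboux transformations. All curves in the following theorem, including those used in the homotopies, are regular on the whole of $I$.

**Thm 2.4.** *The map $\gamma\mapsto g_\gamma$ is a bijection from the homotopy classes of chains from $x$ to $y$ onto the admissible maps from $x$ to $y$. In particular, a closed chain is contractible if and only if its holonomy is trivial, and the homotopy classes of closed chains at $x$ form a group isomorphic to $H(x)$.*

For *injectivity* we take a closed chain $\gamma=(x_0,\dots,x_N)$ with $g_\gamma=1$ and contract it, by induction on $N$. Free homotopies are allowed, since they only conjugate the holonomy.

First we show that two consecutive parameters $\mu_j\ne\mu_{j+1}$ can be exchanged by a free homotopy that keeps the other parameters. This follows from (B) if $x_{j-1}$ avoids $x_{j+1}$. To arrange that, fix $\nu\in\mathbb R^\times$ different from all $\mu_i$, take a $\nu$-transform $\tilde x_0$ of $x_0$, and put
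$$\tilde x_i=\Gamma_{x_{i-1}}^{x_i}(1-\nu/\mu_i)\,\tilde x_{i-1}.$$
Then $\tilde x_N=\tilde x_0$, as $g_\gamma(\nu)=1$. By (C) we may assume that each $\tilde x_i$ avoids $x_i$ and $x_{i+1}$. Then $\tilde\gamma=(\tilde x_0,\dots,\tilde x_N)$ is a closed chain with the same parameters, joined to $\gamma$ by a ring of Bianchi quadrilaterals.

Now
$$\tilde x_{j-1}=\Gamma_{x_j}^{x_{j-1}}(1-\nu/\mu_j)\,\tilde x_j,\qquad \tilde x_{j+1}=\Gamma_{x_j}^{x_{j+1}}(1-\nu/\mu_{j+1})\,\tilde x_j.$$
If $x_j(s)$ is placed at infinity, these two maps are homotheties of $\mathbb R^n$ with different ratios. They agree at exactly one finite point $w(s)$, which is smooth in $s$. By (C) we may also assume that $\tilde x_j$ avoids $w$. Then $\tilde x_{j-1}$ avoids $\tilde x_{j+1}$, and the exchange can be made in $\tilde\gamma$.

After finitely many exchanges we have $\mu_1=\dots=\mu_l=\mu$ and $\mu_i\neq\mu$ for $i>l$. The last $N-l$ factors of $g_\gamma=1$ are holomorphic and invertible at $t=\mu$. So the product of the first $l$ factors has no pole there. Its coefficient of $(1-t/\mu)^{-l}$ is $\pi_l\cdots\pi_1$, where $\pi_i$ is the projection onto $x_{i-1}$ with kernel $x_i^\perp$.

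A product of rank one maps vanishes only if the product of two consecutive factors does. Hence $x_{i-1}(s_0)\perp x_{i+1}(s_0)$ for some $1\le i<l$, so these two null lines coincide. Both $x_{i-1}$ and $x_{i+1}$ are $\nabla^\mu_{x_i}$-parallel, so they agree on $I$. We delete this backtrack and apply the induction hypothesis.

For *surjectivity* let $g$ be admissible from $x$ to $y$. We use induction on the sum of the orders of its poles in $\mathbb C$.

Suppose that there are no poles, so that $g$ is a polynomial. By Lemma 2.3 its matrix is bounded as $k\to\infty$, also with respect to the frames $(k\xi,\xi',\zeta/k,f_3,\dots,f_{n+1})$ of $x$ and $y$. Remove the factors $k^{\pm1}$ from these frames. Then $(g\zeta_x,\zeta_y)=O(k^2)$, while all other entries are $O(k)$ and therefore independent of $t$. Thus $g=1+tE$ with $\operatorname{rk}E\le1$. Orthogonality makes $E$ skew, so $E=0$. It follows that $\omega_x=\omega_y$ and $x=y$, and $g$ is the gauge of the constant chain.

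Now let $\mu$ be a pole of order $d\geq1$. Write $r=1-t/\mu$ and $g=r^{-d}(A_0+rA_1+\cdots)$. From $g^*g=gg^*=1$ we obtain
$$A_0^*A_0=A_0A_0^*=0,\qquad A_0A_1^*+A_1A_0^*=0.$$
Totally null subspaces of $V$ have dimension at most one. So $A_0=(\cdot,\eta)\hat\eta$ with null vectors $\eta,\hat\eta$. The last equation becomes $(\cdot,A_1\eta)\hat\eta+(\cdot,\hat\eta)A_1\eta=0$, whence $A_1\eta=0$. By (2.1), $z=\langle\eta\rangle$ is $\nabla_x^\mu$-parallel.

If $z$ avoids $x$, it is a Darboux transform of $x$, and $g\,\Gamma_z^x(r)$ is admissible from $z$ to $y$. Since $A_0z^\perp=0$ and $A_1z=0$, this map is $O(r^{1-d})$ on each of $z$, $(x\oplus z)^\perp$ and $x$. Its other poles keep their orders, so the induction hypothesis applies.

If $z$ does not avoid $x$, choose $\nu\in\mathbb R^\times$ that is not a pole of $g$. By (C), choose a $\nu$-transform $\tilde x$ of $x$ that avoids $z$ and $g(\nu)^{-1}y$. Then $\tilde y=g(\nu)\tilde x$ is a $\nu$-transform of $y$. Put
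$$\tilde g=\Gamma_y^{\tilde y}(\rho)\,g\,\Gamma_{\tilde x}^x(\rho),\qquad\rho=1-t/\nu.$$
We have $g=g(\nu)(1+\rho S+\cdots)$ with $S$ skew. Hence $g\tilde x\subset\tilde y+\rho\,\tilde y^\perp+O(\rho^2)$ and $g\tilde x^\perp\subset\tilde y^\perp+O(\rho)$. These two inclusions show that $\tilde g$ has no pole at $\nu$.

So $\tilde g$ is admissible from $\tilde x$ to $\tilde y$, with the same poles and orders as $g$. For $\tilde g$, the role of $z$ is taken by $\Gamma_x^{\tilde x}(1-\mu/\nu)z$. This line bundle avoids $\tilde x$, because $z$ does and $\Gamma_x^{\tilde x}$ fixes $\tilde x$. By the previous case $\tilde g$ is the gauge of a chain, and then so is $g$. □

## 3. Exceptional curves

Our next task is to decide when $H(x)$ is trivial. We use polynomial Killing fields, cf [3], and polynomial conserved quantities, cf [6] and, for curves, [10].

**Def 3.1.** *A Killing field of $x$ is a skew parallel map $X$ from $x$ to itself that is polynomial in $t$; thus $X'=2t[\omega,X]$. A polynomial conserved quantity is a polynomial $p(t)$ with smooth $V$-valued coefficients and $\nabla_x^tp=0$. The curve $x$ is exceptional if one of the following holds:*

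(E1) *$x$ is of finite type, that is, it has a Killing field of the form $t^d\omega+O(t^{d-1})$;*

(E2) *$x$ has polynomial conserved quantities $p,\hat p$ that span a Minkowski plane for some real $t$, that is, $(p,p)(\hat p,\hat p)<(p,\hat p)^2$ there.*

We recall some linear algebra. Consider an eigenvalue off the imaginary axis of a skew map of $V$, or an eigenvalue off the unit circle of an orthogonal map. Such an eigenvalue is real, because the real and imaginary parts of an eigenvector span a totally null subspace. In this case we call the map *hyperbolic*. A hyperbolic map has exactly two null eigenlines, their eigenvalues are simple, and the complement of their span is spacelike. Being hyperbolic is an open condition.

The *unit boost* $B$ of a hyperbolic skew map $X$ is $\pm1$ on the eigenlines of the positive and the negative eigenvalue, and is zero on their complement. Interpolation on the spectrum gives
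$$B=\sum_{a\text{ odd},\ a\le n+1}b_aX^a,\tag{3.1}$$
with real $b_a$ that depend semi-algebraically on the characteristic polynomial of $X$.

**Lemma 3.2.** *Let $X$ be a Killing field of $x$.*

(i) *If $X(t)$ is hyperbolic for all large $t>0$, then $x$ is of finite type.*

(ii) *Otherwise $\operatorname{im}X(t)$ is spacelike for all large $t>0$, and $F^t_x(s)X(s_0,t)v$ is a polynomial conserved quantity for each $v\in V$.*

*Moreover, $x$ is exceptional if and only if it has a Killing field that is hyperbolic for some real $t$.*

To prove (i), consider the unit boost $B(t)$ of $X(t)$ for large $t$. The coefficients $b_a(t)$ in (3.1) are semi-algebraic and independent of $s$. So they have Puiseux expansions at $+\infty$, and $B$ is parallel.

Let $k^eB_e$, $e\in\mathbb Q$, be the leading term of $B$ in the frame (2.2). As in Lemma 2.3, $B_e$ commutes with $\Lambda$. Being skew, it is $b\Lambda+(0\oplus C)$ with a real skew matrix $C$, so it is nilpotent only where it vanishes. Hence $B^3=B$ forces $e=0$ and $B_0^3=B_0$. This gives $C=0$, and $\operatorname{tr}B^2=2$ gives $b=\pm1$.

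Now $\Lambda$ represents $-f_0\wedge f_1=-k\omega+O(1/k)$, and every $f_i\wedge f_j$ is $O(k)$. So, in a constant basis of $V$,
$$kB=\mp t\,\omega+o(t).$$
In the series $kb_a(t)$ we keep only the integer powers of $t$, and truncate these at a sufficiently negative exponent. Since $X$ is polynomial in $t$, we obtain Laurent polynomials $\tilde b_a$ with $\sum\tilde b_aX^a=\mp t\omega+O(1)$. Multiplication by $\mp t^D$, for large $D$, yields a Killing field as in (E1).

In case (ii), $X(t)$ is not hyperbolic for any large $t>0$, since hyperbolicity is a semi-algebraic condition on $t$. By Lemma 2.3 (ii), $X(t)$ is diagonalizable over $\mathbb C$ for large $t$. So it generates a bounded group, which fixes a timelike vector. Hence its image is spacelike.

Fix $s$ and consider the entire function
$$p(t)=F^t_x(s)X(s_0,t)v\in\operatorname{im}X(s,t).$$
By (2.4) it has order at most $\frac12$ and grows polynomially on the negative axis.

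For the positive axis, choose columns $w_1,\dots,w_l$ of $X(s,t)$ that form a basis of its image over $\mathbb R(t)$. Their Gram matrix is polynomial in $t$ and positive definite for large $t$. Its smallest eigenvalue is therefore bounded below by a power of $t$. Also, $(p,p)=(X(s_0,t)v,X(s_0,t)v)$ is a polynomial. So the coordinates of $p$ with respect to the $w_i$ grow polynomially, and so does $p$.

By the Phragmén–Lindelöf theorem in the upper and lower half planes, $p$ is polynomially bounded on $\mathbb C$, hence a polynomial. The estimate on the negative axis bounds its degree independently of $s$. This proves (ii).

For the last assertion, suppose that $X(\mu)$ is hyperbolic for some real $\mu$. In case (i) we have (E1). In case (ii) we take for $v$ the two null eigenvectors of $X(s_0,\mu)$ and obtain (E2).

Conversely, under (E2) the Killing field $p\wedge\hat p$ is hyperbolic at the given $t$. Under (E1), the field $X=t^d\omega+O(t^{d-1})$ has weighted degree at most $2d-1$, and
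$$(Xf_1,f_0-f_2)=(X\xi',\zeta)/k=k^{2d-1}+\cdots.$$
By Lemma 2.3 its leading coefficient is $-\Lambda+(0\oplus C)$, which is hyperbolic. So $X(t)$ is hyperbolic for large $t$. □

**Lemma 3.3.** *If $1\ne M\in H(x)$, then $M(t)$ is hyperbolic for a non-empty open set of real $t$.*

The coefficients of the characteristic polynomial of $M$ are rational in $t$ and independent of $s$. They are bounded at infinity by Lemma 2.3 (i). If they had no poles, they would be constant. Then $M$ would be unipotent, as $M(0)=1$, and Lemma 2.3 (ii) would give $M=1$. So some coefficient has a pole. This pole is real, and near it the spectral radius of $M(t)$ is unbounded. □

We write a dot for the derivative with respect to $t$.

**Thm 3.4.** *A curve $x$ lies on a non-contractible closed chain if and only if it is exceptional. In that case the chain can be chosen so that its holonomy $M$ satisfies $\dot M(0)\ne0$.*

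By Thm 2.4 this is a statement about $H(x)$. Suppose that $1\neq M\in H(x)$. Clearing the denominators of $M-M^{-1}$ gives a Killing field, which is hyperbolic for some real $t$ by Lemma 3.3. So $x$ is exceptional by Lemma 3.2.

Conversely, let $X$ be a Killing field that is hyperbolic for some real $t$. We shall obtain $M$ as a Cayley transform, and the point is to keep its poles real.

Choose distinct $\mu_1,\dots,\mu_L\in\mathbb R^\times$ at which $X$ is hyperbolic. With the coefficients from (3.1), put
$$Y=\sum_{j=1}^L\frac{c_j}{t-\mu_j}\sum_ab_a(\mu_j)\,X(t)^a,\qquad c_j\in\mathbb R.$$
This is a skew parallel map. Its residue at $\mu_j$ is $c_jB_j$, where $B_j$ is the unit boost of $X(\mu_j)$.

For any $D$, the requirement that all the functions $\sum_jc_jb_a(\mu_j)/(t-\mu_j)$ be $O(t^{-D})$ is a homogeneous linear system for the $c_j$. Its number of equations does not depend on $L$. Taking first $D$ and then $L$ large, we find $Y\neq0$ with $Y=O(t^{-2})$.

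Discard the indices with $c_j=0$, and multiply $Y$ by $t^{1-e}$, where $e\geq0$ is its order of vanishing at $t=0$. After renaming the constants we have:

- $Y(0)=0$, $\dot Y(0)\ne0$, and $Y\to0$ as $t\to\infty$;
- the poles of $Y$ are the $\mu_j$; they are simple, with residues $c_jB_j$, $c_j\in\mathbb R^\times$.

We claim that $\chi(t)=\det(1-\epsilon Y(t))$ has only real zeros if $\epsilon>0$ is small. As $\chi$ is independent of $s$, we may work at $s_0$. Take small disjoint discs about the $\mu_j$. Outside these discs $Y$ is bounded, so $\chi$ is close to $1$ there.

Since $B_j$ has rank two, $\chi$ has a pole of order at most two at $\mu_j$. By the argument principle it has at most two zeros in the disc about $\mu_j$. On the other hand, as $\epsilon\to0$,
$$\chi(\mu_j+\epsilon u)\to\det(1-c_jB_j/u)=1-c_j^2/u^2\qquad(u\neq0).$$
The limit changes sign at $u=\pm c_j$. So the disc contains two real zeros, which proves the claim.

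Consequently, $M=(1+\epsilon Y)(1-\epsilon Y)^{-1}$ belongs to $H(x)$, and $\dot M(0)=2\epsilon\dot Y(0)\ne0$. □

Homotopies preserve the parity of the number of edges with a given parameter. Hence a closed chain in which some parameter occurs an odd number of times consists of exceptional curves, cf [17]. The next result shows that such curves are rare.

**Thm 3.5.** (i) *A curve of finite type is real analytic in the parameter for which $m=1$. If $n=2$, every exceptional curve is of finite type.*

(ii) *For any immersion $x:I\to S^n$, the functions $1/m>0$ that make $x$ exceptional form a meagre subset of $C^\infty(I,\mathbb R^+)$. If $x$ is real analytic, each of these functions is analytic on some subinterval.*

Under (E1), the coefficients of $X=\sum_{j\le d}X_jt^j$ solve the autonomous polynomial system $X'=2t[X_d,X]$. So $\omega=X_d$ and $x=\operatorname{im}\omega^2$ are analytic.

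Now let $n=2$, and let $X\ne0$ be a Killing field as in Lemma 3.2 (ii). For large $t$ it is an infinitesimal rotation of a spacelike plane in $\mathbb R^{3,1}$. Its Hodge dual is then a Killing field that is hyperbolic for large $t$, and Lemma 3.2 (i) applies. This proves (i).

For (ii) we keep the parameter $s$ and the lift $\xi$ fixed and put $w=1/m$, so that $\nabla^t=\frac d{ds}-2tw\,\omega$. Under (E1) the leading coefficient is now $X_d=\sqrt w\,\omega$. Hence
$$w=(X_d\xi',\xi'')^2.$$

Under (E2), one of the conserved quantities, say $p=\sum p_jt^j$, has $(p,\xi)\not\equiv0$, since no null vector is orthogonal to a Minkowski plane. Let $e$ be maximal with $(p_e,\xi)\not\equiv0$. Differentiate $(p_{e+1},\xi)\equiv0$ twice, using $p_{e+1}'=2w\,\omega p_e$. On a subinterval where $(p_e,\xi)\ne0$ this gives
$$w=-\frac{(p_{e+1},\xi'')}{2(p_e,\xi)}.$$

In either case we substitute this expression for $w$ into the equation for $X$ or $p$. On a compact interval $J$ with rational ends, the coefficients of $X$ or $p$ then solve a smooth system of ordinary differential equations. This system is taken from a countable list that depends only on $x$, and it is analytic if $x$ is.

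Its solutions depend continuously, in $C^\infty(J)$, on finitely many initial values. So $w|_J$ lies in a fixed countable union of compact subsets of $C^\infty(J)$. These are nowhere dense, and restriction to $J$ is continuous and open. This proves (ii). □

## 4. Semi-discrete isothermic surfaces

Let $G$ be a connected countable graph. Following [4, Def 3.1], a *semi-discrete isothermic surface* over $G$ assigns a curve $x_i$ to each vertex, so that each edge $(ij)$ carries a Darboux pair, with parameter $\mu_{ij}$. Closed paths in $G$ give closed chains, and their holonomies are the *holonomies of the surface*. We call $t\in\mathbb R^\times$ *regular* if it differs from all $\mu_{ij}$.

By [4, Thm 3.9 and (3.3)], the three transformations are defined by the following equations, where $t$ is regular.

- A *Darboux transform* consists of $t$-transforms $\hat x_i$ of the $x_i$ with $\hat x_j=\Gamma_{x_i}^{x_j}(1-t/\mu_{ij})\,\hat x_i$.
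- A *Calapso transform* is given by $T_ix_i$, where the orthogonal maps $T_i$ gauge $\nabla_{x_i}^t$ to $\frac d{ds}$ and satisfy $T_j\,\Gamma_{x_i}^{x_j}(1-t/\mu_{ij})=\pm T_i$. We allow the sign since it does not affect the action on $S^n$.
- A *Christoffel transform* of a stereographic projection of the surface to $\mathbb R^n$ solves $(x_i^*)'=(x_i')^{-1}$ and $x_j^*-x_i^*=(\mu_{ij}(x_j-x_i))^{-1}$, with Clifford inverses.

On a tree these equations can be solved edge by edge, which is the content of [4, Thm & Def 3.7]. For a general graph we solve them on a spanning tree, starting from a vertex $0$. We say that the transform *closes* if the equations also hold on the remaining edges.

**Lemma 4.1.** *Let $M$ range over the holonomies of the surface at the vertex $0$.*

(i) *The Darboux transform with parameter $t$ and initial point $p$ closes if and only if all $M(s_0,t)$ fix $p$.*

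(ii) *The Calapso transform with parameter $t$ closes if and only if all $M(t)=\pm1$.*

(iii) *The Christoffel transform with point at infinity $\langle q\rangle$ closes if and only if all $\dot M(0)q\in\langle q\rangle$.*

The first two claims follow by composing the edge equations around a cycle. For (iii), use the Euclidean lifts $\xi_j=o+x_j+\frac12|x_j|^2q$, where $(o,q)=-1$. They satisfy $(\xi_i,\xi_j)=-\frac12|x_j-x_i|^2$. Hence
$$\tfrac{d}{dt}\big|_{t=0}\Gamma_{x_i}^{x_j}(1-\tfrac t{\mu_{ij}})\,q=-\frac{2(\xi_j-\xi_i)}{\mu_{ij}|x_j-x_i|^2}\equiv-\frac{2(x_j-x_i)}{\mu_{ij}|x_j-x_i|^2}\pmod q.$$
Summing over a cycle shows that $\dot M(0)q$ is, modulo $q$ and up to sign, twice the period of $x^*$. □

We thus arrive at the main result.

**Thm 4.2.** *Let $x$ be a polarized curve in $S^n$, $n\ge2$.*

(a) *Suppose that $x$ is not exceptional. Then on every connected semi-discrete isothermic surface that contains $x$, all cycles are contractible and all Darboux, Christoffel and Calapso transforms close. Thus the three transformations of curves extend to the surface exactly as in the cycle-free case.*

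(b) *Suppose that $x$ is exceptional. Then $x$ lies on a semi-discrete isothermic surface over a finite cycle graph for which all three transformations fail. More precisely, for all but finitely many $t$, the Calapso transform does not close, and neither do the Darboux transforms with almost any initial point. The Christoffel transform does not close for almost any point at infinity.*

In case (a) we take the vertex of $x$ as base vertex. By Thm 3.4 all closed chains at $x$ are contractible, so all holonomies are trivial, and Lemma 4.1 applies.

In case (b) we take the closed chain provided by Thm 3.4, with $\dot M(0)\ne0$. As $M$ is rational and non-constant, $M(t)=\pm1$ holds for only finitely many $t$. For any other regular $t$, the null eigenlines of $M(s_0,t)$ lie in finitely many proper subspaces of $V$, so they form a set of measure zero in $S^n$. The same is true of the null eigenlines of the non-zero skew map $\dot M(0)$. The claims now follow from Lemma 4.1. □

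In (b) it is not only the gauge $T$ that fails to close, but the transformed curve $Tx$ itself. Suppose that $M(t)x=x$ for infinitely many $t$. Then this holds for all $t$, by rationality. So $M(s_0,t)$ fixes every point of the immersed curve $F^t_x(s)^{-1}x(s)$, and it is never hyperbolic. This contradicts Lemma 3.3.

The same arguments give a criterion for an individual surface, exceptional or not. By Thm 2.4 and Lemma 4.1, *all its Calapso transforms close if and only if all its Darboux transforms close, and this happens if and only if all its cycles are contractible.*

Surfaces of revolution illustrate the exceptional case. Write $V=\mathbb R^{n-1,1}\oplus\mathbb R^2$, let $h$ be a unit speed curve in hyperbolic space $H^{n-1}\subset\mathbb R^{n-1,1}$, and put
$$\xi_\theta=h+(\cos\theta,\sin\theta).\tag{4.1}$$
Then $\xi_\theta'=h'$ and $(\xi_\theta,\xi_\phi)=\cos(\theta-\phi)-1$. By (A), any two distinct curves of this family form a Darboux pair, with parameter $-1/(2-2\cos(\theta-\phi))$.

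Given any graph with a cycle, assign distinct angles to its vertices so that some parameter occurs exactly once on that cycle. The holonomy of the cycle then has a pole. Hence no condition on the graph alone can replace the absence of cycles. Moreover, for $n\ge3$ the profile $h$ need not be analytic, so (E2) cannot be omitted from Def 3.1.

Finally, a non-contractible cycle may still have some Calapso transforms. Their number is limited by its length.

**Thm 4.3.** *A non-contractible closed chain of length $N$ has at most $\lfloor(N-3)/2\rfloor$ regular parameters $t$ for which the Calapso transform closes. This bound is attained for all $N\geq3$ and $n\ge2$.*

We lift the holonomy $M\ne1$ to the Clifford algebra of $V$, with $vw+wv=-2(v,w)$. For the $j$-th edge choose lifts $\xi$ of $x_{j-1}$ and $\eta$ of $x_j$ with $\xi\eta+\eta\xi=1$, and put
$$u_j=\xi\eta+r_j\,\eta\xi,\qquad r_j=1-t/\mu_j.$$
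Denoting reversion by a tilde, we have $u_j\tilde u_j=r_j$. Conjugation by $u_j$ acts on $V$ as $\Gamma_{x_{j-1}}^{x_j}(r_j)$. So $U=u_N\cdots u_1$ is an even polynomial in $t$ with
$$Uv=(Mv)U\quad(v\in V),\qquad U\tilde U=\Delta:=r_1\cdots r_N,\qquad U(0)=1,$$
where "even" refers to the Clifford grading.

Since $M$ is parallel, $U^{-1}\nabla^tU$ is even and central, hence scalar. It vanishes because $\Delta$ does not depend on $s$. So the bivector part $X$ of $U$, acting on $V$ by $\frac12[X,\cdot]$, is a Killing field.

Let $\beta$ be the scalar part of $U$. The vector part of $Uv=(Mv)U$ reads
$$\beta+X=(\beta-X)M.$$
Here $\beta-X$ is invertible for all but finitely many $t$, as it is the identity at $t=0$. If $X(t)$ has imaginary spectrum, then $M(t)$ has its spectrum on the unit circle. So Lemma 3.3 shows that $X(t)$ is hyperbolic for some real $t$.

For large real $k$, the matrix of $M$ in the frame (2.2) is bounded, by Lemma 2.3. The element $U/\sqrt{|\Delta|}$ lifts $M$ to a finite covering group of $SO(V)$, so it is bounded in this frame as well. Since $|\Delta|=O(k^{2N})$, we obtain $\deg X\le N$.

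Let $t_1,\dots,t_c$ be regular parameters with $M(t_i)=\pm1$. Then $U(t_i)$ is a scalar or a multiple of the volume element, which has grade $n+2\geq4$. Hence $X(t_i)=0$. As $X(0)=0$ too,
$$X=t\,(t-t_1)\cdots(t-t_c)\,X^\circ$$
with a Killing field $X^\circ$ of weighted degree at most $N-2c-2$.

Suppose that $\deg X^\circ\le0$. By skew symmetry, all entries of $X^\circ$ with respect to $\xi,\xi',\zeta,f_3,\dots,f_{n+1}$ are then $O(k)$, so $X^\circ$ does not depend on $t$. The equation $(X^\circ)'=2t[\omega,X^\circ]$ shows that $X^\circ$ is constant and commutes with every $\omega(s)$. So it preserves every line $x_0(s)=\operatorname{im}\omega(s)^2$. This is impossible for a hyperbolic map. Therefore $N-2c-2\geq1$, which is the asserted bound.

To see that it is attained, let $\theta=2\pi/N$ and consider the chain $x_j=\langle\xi_{j\theta}\rangle$ from (4.1). All its parameters have the same value $\mu$. Let $R$ be the rotation of $\mathbb R^2$ by $\theta$ and put $r=1-t/\mu$. Since $R^N=1$, the holonomy is
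$$M=S^N,\qquad S=R^{-1}\Gamma_{x_0}^{x_1}(r).$$
The map $S$ has determinant one and is the identity on the complement of $\langle h\rangle\oplus\mathbb R^2$. Its trace on $\langle h\rangle\oplus\mathbb R^2$ is
$$1+2\cos\theta+\Big(\frac1r-1\Big)\frac{(\xi_{-\theta},\xi_\theta)}{(\xi_0,\xi_\theta)}=\frac{2(1+\cos\theta)}r-1.$$
This is unbounded as $r\to0$, so $M\ne1$ and the chain is not contractible.

For each integer $l$ with $1<l<N/2$, put $r=(1+\cos\theta)/(1+\cos l\theta)$. Then $S$ has the distinct eigenvalues $1$ and $e^{\pm il\theta}$ on $\langle h\rangle\oplus\mathbb R^2$, so $M=1$. These $\lfloor(N-3)/2\rfloor$ values of $r$ are distinct and differ from $0$ and $1$. They therefore give as many regular parameters for which the Calapso transform closes. □
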